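\documentclass[11pt]{amsart}
\usepackage{amssymb,longtable}

\theoremstyle{definition}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{example}[equation]{Example}
\newtheorem{definition}[equation]{Definition}
\numberwithin{equation}{section}

\def\P{\mathbb{P}}
\def\Q{\mathbb{Q}}
\def\C{\mathbb{C}}
\def\ord{\mathrm{ord}}
\def\mult{\mathrm{mult}}
\def\le{\leqslant}
\def\ge{\geqslant}

\title{K\"ahler--Einstein Fano threefold hypersurfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine which quasismooth well-formed terminal Fano hypersurfaces in $\P(a_0,a_1,a_2,a_3,a_4)$ of index at least two are K-stable, K-polystable or K-semistable. No generality assumption is made. Together with the known case of index one, this decides the existence of an orbifold K\"ahler--Einstein metric on every quasismooth member of the $130$ families of Fano threefold hypersurfaces. The answer depends on the defining equation in exactly one family.
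\end{abstract}

\maketitle
\tableofcontents

\part{Introduction}

We work over the field of complex numbers.

\section{Background}

Let $(V,\Delta)$ be a projective Kawamata log terminal pair such that $-(K_V+\Delta)\sim_{\Q}IH$, where $H$ is an ample $\Q$-Cartier divisor and $I>0$. All our varieties will be $\Q$-factorial. For a prime divisor $E$ over $V$, let $A(E)$ be its log discrepancy with respect to $V$, without boundary. A pair $(V,D)$ is log canonical at a point $P$ if and only if $\ord_E(D)\le A(E)$ for all $E$ whose center contains $P$.

Tian's criterion \cite{Ti87}, \cite{DeKo01} derives the existence of a K\"ahler--Einstein metric from a bound on the singularities of all effective divisors in the anticanonical class. Fujita and Odaka \cite{FuOd18} proposed to test a smaller set of divisors.

\begin{definition}
Let $m$ be large and divisible, and let $s_1,\ldots,s_h$ be a basis of $H^0(V,mH)$. The divisor
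$$
D=\frac{1}{mh}\sum_{\mu=1}^{h}\{s_\mu=0\}
$$
is said to be of $m$-basis type. Let $S_m(E)$ be the maximum of $\ord_E(D)$ over all such $D$, and put $S(E)=\lim S_m(E)$.
\end{definition}

The limit exists and is positive, and the maximum is attained on every basis compatible with the filtration by $\ord_E$ (see \cite{BlJo20}). Note that we normalize $S(E)$ by $H$ and not by the anticanonical class.

\begin{theorem}[\cite{Fu19}, \cite{Li17}]\label{theorem:valuative}
If
$$
A(E)-\ord_E(\Delta)>I\,S(E)
$$
for every prime divisor $E$ over $V$, then $(V,\Delta)$ is K-stable. If the opposite strict inequality holds for some $E$, then $(V,\Delta)$ is K-unstable, that is, it is not K-semistable.
\end{theorem}

\begin{theorem}[{\cite[Theorem~1.6]{LXZ22}, \cite{LiTi19}}]\label{theorem:YTD}
A Fano variety with quotient singularities has an orbifold K\"ahler--Einstein metric if and only if it is K-polystable.
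\end{theorem}

\begin{example}[{\cite[Section~7]{BlJo20}}]\label{example:WPS}
Let $V=\P(a_0,a_1,a_2,a_3)$ be well-formed, let $a_0$ be the smallest weight, and let $H=\mathcal{O}(1)$. Then $A(E)\ge 4a_0S(E)$ for every $E$.
\end{example}

Now let $X\subset\P(a_0,\ldots,a_4)$ be a quasismooth well-formed hypersurface of degree $d$ that is not a linear cone (see \cite{IF00}), where $a_0\le\ldots\le a_4$. It is a Fano threefold if its index
$$
I=a_0+\ldots+a_4-d
$$
is positive. Those with terminal singularities form $130$ families, of which $95$ have $I=1$ and $35$ have $I\ge 2$ (see \cite{IF00}, \cite{BrSu07a}, \cite{BrSu07b}, \cite{ACP21}). The following is known about their stability.

\begin{example}\label{example:index-one}
Suppose that $X$ is terminal and $I=1$. General members of these families were studied by means of global log canonical thresholds in \cite{Ch08}. After the work \cite{KOW23} on arbitrary members, Campo and Okada \cite{CaOk24} completed the proof that $X$ is always K-stable.
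\end{example}

\begin{example}\label{example:index-two}
Smooth cubic threefolds are K-stable by \cite{LiuXu19}. Sano and Tasin \cite{SaTa25} proved that
$$
A(E)\ge\frac{4a_i}{d}S(E)
$$
for every weight $a_i>1$ that divides $d$. Their result covers the other seven terminal families with $I=2$. It does not apply to the stability question for $I\ge 3$, because $4a_i/d\le 2$.
\end{example}

\begin{example}\label{example:Lichnerowicz}
If $I>4a_0$, then $X$ has no orbifold K\"ahler--Einstein metric by the Lichnerowicz obstruction \cite{GMSY07}. Examples of K-unstable quasismooth hypersurfaces of small index are constructed in \cite{CFST26}.
\end{example}

Examples~\ref{example:index-one}, \ref{example:index-two} and \ref{example:Lichnerowicz} say nothing about the ten families with $3\le I\le 4a_0$. Tian's criterion fails for all of them: their global log canonical thresholds are at most $a_0/I\le\frac13$, while the criterion requires more than $\frac34$.

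\section{Results}

The $35$ families with $I\ge 2$ are listed in Part~\ref{part:table}. As in \cite{ACP21}, they are numbered from $96$ to $130$. The coordinates of weights $a_0,\ldots,a_4$ are denoted by $x,y,z,t,w$, and the equation of $X$ is $f=0$.

\begin{theorem}\label{theorem:main}
Let $X$ be a quasismooth member of one of the families No.~$96,\ldots,130$.
\begin{enumerate}
\item The threefold $X$ is K-stable if and only if one of the following holds:
\begin{itemize}
\item $I=2$;
\item $X$ is one of
\begin{gather*}
X_6\subset\P(1,1,2,2,3),\qquad X_{12}\subset\P(1,2,3,4,5),\\
X_{21}\subset\P(1,3,5,7,8),\qquad X_{14}\subset\P(2,3,4,5,7);
\end{gather*}
\item $X$ is $X_{15}\subset\P(1,2,3,5,7)$, and $f$ contains the monomial $ztw$ or contains both monomials $yz^2w$ and $y^4w$.
\end{itemize}
\item It is K-polystable but not K-stable if and only if it is $X_2\subset\P^4$ or $X_4\subset\P(1,1,1,2,2)$.
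\item It is K-semistable but not K-polystable if and only if it is $X_6\subset\P(1,1,2,3,3)$.
\end{enumerate}
In all other cases $X$ is K-unstable.
\end{theorem}

The main new content of Theorem~\ref{theorem:main} concerns the five families No.~$107$, $108$, $109$, $110$ and $122$. The other cases are either known or short. Apart from quadrics and cubics, we prove them as well. Theorem~\ref{theorem:YTD} and Example~\ref{example:index-one} now give the following.

\begin{corollary}\label{corollary:KE}
A quasismooth member of one of the $130$ families has an orbifold K\"ahler--Einstein metric if and only if either its family has a number in the set
$$
\{1,2,\ldots,104\}\cup\{106,107,108,110,122\},
$$
or it belongs to the family No.~$109$ and its equation contains $ztw$ or contains both $yz^2w$ and $y^4w$.
\end{corollary}

In each of these cases the seven-dimensional link of the singularity $\{f=0\}\subset\C^5$ has a Sasaki--Einstein metric (see \cite{BoGa08}).

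\begin{example}
The hypersurface
$$
xw^2+y^4w+t^3+z^5+x^{15}+\epsilon ztw=0
$$
in $\P(1,2,3,5,7)$ is quasismooth for all small $\epsilon$. It is K-stable for small $\epsilon\ne 0$, and it is K-unstable for $\epsilon=0$.
\end{example}

A Fano threefold of Picard rank one is called birationally solid if it is not birational to a Mori fiber space over a base of positive dimension. By \cite{ACP21}, a solid hypersurface with $I\ge 2$ must belong to one of the families No.~$100$, $101$, $102$, $103$, $110$.

\begin{corollary}
Every birationally solid quasismooth terminal Fano threefold hypersurface is K-stable.
\end{corollary}

\section{Preliminaries}\label{section:preliminaries}

In this section $V$ is either a hypersurface $X$ as above or a well-formed weighted projective threefold, and $H=\mathcal{O}_V(1)$. The graded ring $R=\bigoplus_m H^0(V,mH)$ is a Cohen--Macaulay domain. We call its homogeneous elements forms, and we write $\ord_E(g)$ for $\ord_E(\{g=0\})$. Put $h_m=\dim R_m$. Since $h_m=\frac16H^3m^3+O(m^2)$, for every positive integer $k$ we have
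\begin{equation}\label{equation:average}
\lim_{m\to\infty}\frac{1}{mh_m}\sum_{j\ge 1}h_{m-jk}=\frac{1}{4k}.
\end{equation}

Let $P\in V$, and let $r$ be the order of the stabilizer in $\C^*$ of a point of $\mathrm{Spec}\,R$ over $P$. We call $r$ the index of $P$. An invariant slice to the orbit of this point is a smooth germ $U$, the chart at $P$, and $V$ is locally the quotient $U/\boldsymbol{\mu}_r$. The map $U\to V$ is unramified in codimension one, so that a pair is log canonical, or Kawamata log terminal, at $P$ if and only if its pull back to $U$ is (see \cite{Ko97}). \emph{Multiplicities, local intersection numbers and types of singularities at $P$ always refer to the chart.} A subvariety is quasismooth at $P$ if it is smooth in the chart.

We use two standard facts, both of which can be found in \cite{Ko97}. First, a convex combination of log canonical boundaries is log canonical. Second, if $T$ is a smooth divisor on a smooth variety $U$ and $D$ is an effective $\Q$-divisor whose support does not contain $T$, then $(U,T+D)$ is log canonical along $T$ if and only if $(T,D|_T)$ is log canonical. This is Inversion of Adjunction. We apply these facts on charts, along curves cut out by forms of small degree, as is done for del Pezzo hypersurfaces in \cite{CPS10}.

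\begin{lemma}\label{lemma:two-surfaces}
Let $T_1$ and $T_2$ be distinct surfaces that are quasismooth at $P$. Suppose that the plane curve germ $T_1\cap T_2$ has log canonical threshold at least $\lambda$, where $\lambda\le 1$. Then $T_1+\lambda T_2$ is log canonical at $P$. If $0\le c_1,c_2<1$ and $c_1+c_2<1+\lambda$, then $c_1T_1+c_2T_2$ is Kawamata log terminal at $P$.
\end{lemma}

\begin{proof}
Both $T_1+\lambda T_2$ and $\lambda T_1+T_2$ are log canonical by Inversion of Adjunction. For small $\epsilon>0$, some convex combination of them is at least $(1+\epsilon)(c_1T_1+c_2T_2)$.
\end{proof}

The conclusions of Lemma~\ref{lemma:two-surfaces} hold trivially when one of the surfaces does not pass through $P$. We will not mention this case separately.

\begin{lemma}\label{lemma:parameters}
Let $g_0,\ldots,g_3$ be forms of degrees $k_0,\ldots,k_3$ with no common zero on $V$. Then for every $E$ one has
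$$
4S(E)\ge\sum_{i=0}^3\frac{\ord_E(g_i)}{k_i}.
$$
\end{lemma}

\begin{proof}
The ring $R$ is a free graded module over $\C[g_0,\ldots,g_3]$. The products of its generators with monomials in the $g_i$ give a basis of $R_m$. In this basis the exponents of $g_i$ add up to $\sum_{j\ge1}h_{m-jk_i}$. Now apply \eqref{equation:average}.
\end{proof}

Our upper bounds for $S(E)$ rest on the idea of Abban and Zhuang \cite{AbZh22}: any two filtrations of a finite-dimensional vector space have a common compatible basis, so that a divisor of basis type computing $S_m(E)$ can be adapted to a flag. The first case of the next proposition is a form of their estimate. The other two cases allow the curve of the flag to be singular. This lets us use only irreducible curves, and no Zariski decompositions will be needed. We say that $\{g_1=g_2=0\}$ is an integral curve if $R/(g_1,g_2)$ is a domain of dimension two. Since $R$ is Cohen--Macaulay, it is enough that the cone over this curve be irreducible and generically reduced.

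\begin{proposition}\label{proposition:flag}
Let $P\in V$ be a point of index $r$. Let $g_1$ and $g_2$ be forms of degrees $k_1$ and $k_2$ that vanish at $P$. Suppose that $C=\{g_1=g_2=0\}$ is an integral curve and that $T=\{g_1=0\}$ is quasismooth at $P$. Put
$$
q=\frac{1}{k_2},\qquad e=rk_1k_2H^3.
$$
Let $\Delta$ be an effective $\Q$-divisor and let $\theta$ be a number such that one of the following holds.
\begin{itemize}
\item[(a)] The curve $C$ is quasismooth at $P$, it is not contained in the support of $\Delta$, the number $\nu=(\Delta\cdot C)_P$ is less than $1$, and
$$
\theta\ge\max\Big\{q,\ \frac{e}{1-\nu}\Big\}.
$$
\item[(b)] The curve $C$ has a node at $P$, the index $r$ is odd, $\Delta=0$, and
$$
\theta\ge\max\Big\{q+\frac e4,\ \frac e2\Big\}.
$$
\item[(c)] The curve $C$ has the singularity $u^a=v^b$ at $P$, where $2\le a<b$ are coprime, $\Delta=0$, and
$$
\theta\ge\max\Big\{\frac{abq+e}{a+b},\ \frac ea\Big\}.
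$$
\end{itemize}
Then for every $E$ whose center contains $P$ one has
$$
A(E)-\ord_E(\Delta)\ge\frac{4}{\theta}S(E)+\Big(1-\frac{1}{k_1\theta}\Big)\ord_E(g_1).
$$
In particular, $A(E)-\ord_E(\Delta)\ge\frac4\theta S(E)$ if $k_1\theta\ge 1$.
\end{proposition}

\begin{proof}
Put $\bar R=R/(g_1,g_2)$. The graded ring $R/(g_1)$ is a domain, because its quotient by the regular element $g_2$ is a domain. For a nonzero $s\in R_m$ write $s=g_1^is'$ with $i$ maximal, and then $s'\equiv g_2^js''$ modulo $g_1$ with $j$ maximal. The pairs $(i,j)$, ordered lexicographically, define a filtration of $R_m$ whose graded pieces are the spaces $\bar R_l$ with $l=m-ik_1-jk_2$.

Take a basis $s_1,\ldots,s_{h_m}$ compatible with this filtration and with $\ord_E$, and let $D$ be the corresponding divisor of basis type. Then $\ord_E(D)=S_m(E)$. In the chart at $P$ we have
$$
D=c_1T+D',\qquad D'|_T=c_2C+\Omega,\qquad \Omega=\frac{1}{mh_m}\sum_\mu\Omega_\mu,
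$$
where $\Omega_\mu=\{s_\mu''=0\}$ contains no branch of $C$. Exactly $h_{m-i_0k_1}$ elements of the basis have $i\ge i_0$, and exactly $h_{m-j_0k_2}$ of them have $j\ge j_0$. By \eqref{equation:average}, we get
$$
c_1\to\frac{1}{4k_1},\qquad c_2\to\frac q4
$$
as $m\to\infty$. Hence the average of $l/m$ over the basis tends to $\frac12$.

Let us bound $\Omega$. Denote the branches of $C$ in the chart by $C_\iota$. There are one or two of them, and each is $\boldsymbol{\mu}_r$-invariant; in case~(b) this is because $r$ is odd. Put $n_{\iota\mu}=(\Omega_\mu\cdot C_\iota)_P$. Let $p_\iota$ be positive numbers and put $p=(\sum 1/p_\iota)^{-1}$. We claim that
\begin{equation}\label{equation:branches}
\frac{1}{mh_m}\sum_\mu\min_\iota\,(p_\iota n_{\iota\mu})\le\Big(\frac e4+o(1)\Big)p,
\end{equation}
where $o(1)$ does not depend on the $p_\iota$.

Indeed, let $\kappa$ be the index of a general point of $C$. Then $\gamma=H\cdot C$ equals $\kappa k_1k_2H^3$. We have $\dim\bar R_l=\gamma l+O(1)$ if $\kappa$ divides $l$, and $\bar R_l=0$ otherwise. A nonzero element of $\bar R_l$ defines an effective $\Q$-divisor of degree $\gamma l$ on the normalization of $C$. The branches $C_\iota$ give distinct points of this normalization, and they cover it with degree $r/\kappa=e/\gamma$. Thus the divisor of $s''_\mu$ has coefficient $\gamma n_{\iota\mu}/e$ at the point given by $C_\iota$. For fixed $(i,j)$, the elements $s''_\mu$ form a basis of $\bar R_l$. A divisor of degree $N\ge0$ on a smooth curve has at most $N+1$ linearly independent sections. Therefore the number of these $\mu$ with $\min_\iota(p_\iota n_{\iota\mu})>\tau$ is at most
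$$
\gamma\Big(l-\frac{\tau}{ep}\Big)+1
$$
for $0\le\tau\le epl$, and it is zero for larger $\tau$. Integrating over $\tau$, we see that the pair $(i,j)$ contributes at most
$$
ep\Big(\frac{\gamma l^2}{2}+l\Big)=ep\Big(\frac l2\dim\bar R_l+O(m)\Big)
$$
to the sum in \eqref{equation:branches}. There are $O(m^2)$ pairs $(i,j)$, while $mh_m$ has order $m^4$. This proves \eqref{equation:branches}.

Fix a positive rational $\lambda<4/\theta$. We show that for $m\gg0$ the pair
\begin{equation}\label{equation:surface-pair}
\big(T,\ \lambda c_2C+\lambda\Omega+\Delta|_T\big)
\end{equation}
is log canonical at $P$. In cases (a) and (c) there is one branch, and \eqref{equation:branches} says that $n=(\Omega\cdot C)_P\le\frac e4+o(1)$.

In case (a) we have $\lambda c_2<1$ and $\lambda n+\nu<1$, so that the assertion follows from Inversion of Adjunction along $C$.

In case (b), let $F$ be a prime divisor over the surface germ $T$, with log discrepancy $A_F$. Put $p_\iota=A_F-\ord_F(C_\iota)\ge0$ and $\sigma=p_1+p_2$. Since $C_1+C_2$ is log canonical, we have $A_F\le\sigma\le 2A_F$. If $n_{\iota\mu}>0$, then $C_\iota+\Omega_\mu/n_{\iota\mu}$ is log canonical by Inversion of Adjunction. Hence $\ord_F(\Omega_\mu)\le p_\iota n_{\iota\mu}$ for $\iota=1,2$, and this is also true if $n_{\iota\mu}=0$. If $p_1p_2=0$, then $\ord_F(\Omega)=0$. Otherwise we use \eqref{equation:branches} and the inequality $p\le\sigma/4$. In both cases
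$$
\ord_F(c_2C+\Omega)\le\frac{1+o(1)}{4}\Big(q(2A_F-\sigma)+\frac{e\sigma}{4}\Big)\le\frac{1+o(1)}{4}\,\theta A_F,
$$
where the last step is checked at $\sigma=A_F$ and $\sigma=2A_F$. The term $o(1)$ does not depend on $F$, so that \eqref{equation:surface-pair} is log canonical for $m\gg0$.

In case (c), blow up $P\in T$ with weights $\mathrm{wt}(u)=b$ and $\mathrm{wt}(v)=a$. The exceptional curve $F$ has log discrepancy $a+b$, and $\ord_F(C)=ab$. The parametrization $(\tau^b,\tau^a)$ of $C$ shows that $\ord_F(\Omega)\le n$. For $m\gg0$ we have
$$
\lambda(abc_2+n)<a+b,\qquad \lambda n<a.
$$
By the first inequality, the coefficient of $F$ in the log pull back of \eqref{equation:surface-pair} is less than $1$. The curve $F$ contains two quotient singularities, of indices $a$ and $b$. The proper transform of $C$ meets $F$ transversally at one other point, and the proper transform of $\Omega$ has degree at most $n/(ab)$ on $F$. Since $a+b\le ab$, we get
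$$
\frac{\lambda n}{ab}<\frac1b<\frac1a,\qquad \lambda\Big(c_2+\frac{n}{ab}\Big)<1.
$$
Thus the log pull back is log canonical along $F$ by Inversion of Adjunction.

In all three cases, Inversion of Adjunction now shows that $T+\lambda D'+\Delta$ is log canonical at $P$. Therefore
$$
A(E)-\ord_E(\Delta)\ge\lambda S_m(E)+(1-\lambda c_1)\ord_E(g_1).
$$
It remains to let $m\to\infty$ and then $\lambda\to4/\theta$.
\end{proof}

For double covers it is convenient to pass to the quotient.

\begin{theorem}[\cite{LiuZhu22}, \cite{Zh21}]\label{theorem:cover}
Let $\pi\colon X\to Y$ be the quotient of a Fano variety by a finite group, and write $K_X=\pi^*(K_Y+\Delta)$, where $\Delta$ is the branch divisor with its standard coefficients. Then $X$ is K-polystable if and only if $(Y,\Delta)$ is K-polystable.
\end{theorem}

\begin{corollary}\label{corollary:double}
Suppose that $X$ is given by $w^2=g(x,y,z,t)$, that $a_3<a_4$, and that $Y=\P(a_0,a_1,a_2,a_3)$ is well-formed. If
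\begin{equation}\label{equation:double}
I\,S(E)+\frac12\ord_E(g)<A(E)
\end{equation}
for every prime divisor $E$ over $Y$, then $X$ is K-stable.
\end{corollary}

\begin{proof}
Put $B=\{g=0\}$. The pair $(Y,\frac12B)$ is K-stable by Theorem~\ref{theorem:valuative}, so that $X$ is K-polystable. A K-stable pair has a finite automorphism group by \cite{BlXu19}. The class group of $X$ is generated by $H$. Hence an automorphism of $X$ acts on $R$ and preserves the subring $\C[x,y,z,t]$ generated in degrees less than $a_4$. It therefore descends to $(Y,B)$, and the group $\mathrm{Aut}(X)$ is finite. Thus $X$ is K-stable.
\end{proof}

\section{Notation}

The following symbols keep their meaning until the end of the paper.
\begin{itemize}
\item $X=\{f=0\}$ is a quasismooth member of the family under consideration.
\item If $f=w^2-g(x,y,z,t)$, then $Y=\P(a_0,a_1,a_2,a_3)$ and $B=\{g=0\}\subset Y$. The surface $B$ is quasismooth, because $X$ is.
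\item $O_x$ is the point at which $x$ is the only nonzero coordinate, and $H_x$ is the surface $\{x=0\}$. The same notation is used for the other coordinates, both on $X$ and on $Y$.
\item $E$ is a prime divisor over the threefold on which we work. We abbreviate $A=A(E)$, $S=S(E)$ and $v=\ord_E$. The letter $P$ denotes a point of the center of $E$.
\item By the flag $(g_1,g_2)$ we mean the data of Proposition~\ref{proposition:flag}. The letters $C$, $q$, $e$, $\theta$ refer to this proposition, and $\Delta=0$ unless another boundary is specified.
\end{itemize}

\section{The scheme of the proof}

A smooth quadric is homogeneous, so that it is K-polystable and not K-stable. Cubics are covered by Example~\ref{example:index-two}. The remaining $33$ families are divided into three groups.

\medskip
\textbf{Double covers} (No.~$97,\ldots,103$, $106$, $107$, $112$, $122$). We work on the quotient, which is a weighted projective space. Proposition~\ref{proposition:flag}(a) bounds $S$ by $A$ and by the order of vanishing of one coordinate of small weight. What remains is to estimate the contact of the corresponding surface with $B$, and this is done by Lemma~\ref{lemma:two-surfaces}. The family No.~$112$ is handled by a degeneration.

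\medskip
\textbf{Triple covers} (No.~$108$, $109$, $110$). The projection from $O_t$ has degree three, but it need not be Galois, and we work on $X$. The equation has the form $\ell w^2+\ldots$, where $\ell$ is a coordinate. There are three steps.

\textbf{Step 1.} If $\ell(P)\ne0$, we take for $C$ the fiber through $P$ of the projection to $\P(a_0,a_1,a_2)$. It is a Weierstrass cubic, so that it is irreducible and has at worst a node or a cusp.

\textbf{Step 2.} If $\ell(P)=0$ and $P\ne O_w$, this fiber may be reducible. We use a section of the surface $\{\ell=0\}$ instead. Quasismoothness of $X$ allows us to choose one with at worst a node at $P$.

\textbf{Step 3.} The point $O_w$ is considered for each family separately. The condition on the equation in the family No.~$109$ appears only here.

\medskip
\textbf{Unstable families} (the other $19$ families). We exhibit a destabilizing divisor by means of Lemma~\ref{lemma:parameters}.

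\part{Double covers}

\section{Double covers with $I=2$}

The next lemma is known (see Example~\ref{example:index-two}).

\begin{lemma}\label{lemma:I-2}
Let $X$ belong to one of the families No.~$97,\ldots,103$. Then $X$ is K-stable.
\end{lemma}

\begin{proof}
We have $d=2a_4$ and $a_3<a_4$. Hence $f$ contains $w^2$, and we may assume that $f=w^2-g$. The space $Y$ is well-formed. The pair $(Y,B)$ is purely log terminal, so that $v(g)<A$ unless $E=B$. Since $2S\le\frac12A$ by Example~\ref{example:WPS}, the inequality \eqref{equation:double} holds for $E\ne B$. For $E=B$ it holds because $A=v(g)=1$ and $S=\frac{1}{4d}$.
\end{proof}

\section{Double covers with $I=3$}

\begin{lemma}\label{lemma:106}
Let $X$ have degree $4$ in $\P(1,1,1,2,2)$. Then $X$ is K-polystable and not K-stable.
\end{lemma}

\begin{proof}
By quasismoothness, we may write the equation as $w^2=t^2+g(x,y,z)$, where $g$ defines a smooth plane quartic. The group $\C^*$ acts on $X$, so that $X$ is not K-stable.

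The quotient of $X$ by the changes of the signs of $t$ and $w$ is $\P(1,1,1,4)$, with last coordinate $u=t^2$. The branch divisor is $\frac12(B_1+B_2)$, where $B_1=\{u=0\}$ and $B_2=\{u+g=0\}$. These two surfaces are smooth, avoid the vertex and meet transversally. Let $E$ be a divisor over the quotient. Then
$$
A\ge 4S+\frac34v(B_i),\qquad i=1,2.
$$
Indeed, for $P\notin B_i$ this is Example~\ref{example:WPS}. For $P\in B_i$, use the flag that consists of the equation of $B_i$ and a linear form, with $q=e=\theta=1$. Put $\sigma=v(B_1+B_2)\le A$. Averaging the two inequalities, we get
$$
3S+\frac{\sigma}{2}\le\frac34A-\frac{9}{32}\sigma+\frac\sigma2\le\frac{31}{32}A.
$$
So the quotient pair is K-stable, and $X$ is K-polystable by Theorem~\ref{theorem:cover}.
\end{proof}

\begin{lemma}\label{lemma:107}
Let $X$ have degree $6$ in $\P(1,1,2,2,3)$. Then $X$ is K-stable.
\end{lemma}

\begin{proof}
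We may assume that $f=w^2-g$. We check \eqref{equation:double} on $Y=\P(1,1,2,2)$, where $H^3=\frac14$. No monomial of $g$ is linear in $x,y$. Since $B$ is quasismooth, the binary cubic $g(0,0,z,t)$ has three distinct roots.

Suppose that $x=y=0$ at $P$. For the flag $(x,y)$ we have $q=1$, $e=\frac12$ and $(B\cdot C)_P\le1$. Proposition~\ref{proposition:flag}(a) with $\Delta=\frac12B$ and $\theta=1$ gives $A-\frac12v(g)\ge4S>3S$.

Otherwise we may change the coordinates so that $P=O_x$. For the flag $(y,z)$ we have $q=e=\frac12$. Taking $\theta=\frac12$, we get $A\ge 8S-v(y)$. Hence
$$
3S+\frac12v(g)\le\frac38A+\frac58\Big(\frac35v(y)+\frac45v(g)\Big).
$$
The curve $B\cap H_y$ is given in the chart by $g(1,0,z,t)=0$. This is a reduced plane cubic, so that its log canonical threshold is at least $\frac23$. Since $\frac35+\frac45<\frac53$, the expression in parentheses is less than $A$ by Lemma~\ref{lemma:two-surfaces}.
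\end{proof}

\section{Double covers with $I=4$}

\begin{lemma}\label{lemma:112}
Let $X$ have degree $6$ in $\P(1,1,2,3,3)$. Then $X$ is K-semistable and not K-polystable.
\end{lemma}

\begin{proof}
By quasismoothness, we may write the equation as $tw=g(x,y,z)$ with $g(0,0,z)=z^3$. Scaling $x$ and $y$, we obtain a test configuration with central fiber $X_0=\{tw=z^3\}$. This fiber is the quotient of $\P^3$ by the group $\boldsymbol{\mu}_3$ acting with weights $(0,0,1,2)$. The action is free in codimension one, so that $X_0$ is K-polystable by Theorem~\ref{theorem:cover}. K-semistability is an open condition by \cite{BLX22}, and therefore $X$ is K-semistable. The Futaki invariant of the test configuration vanishes, because $X_0$ is K-polystable. But $X_0$ is singular along a curve, so that $X_0\not\cong X$. Thus $X$ is not K-polystable.
\end{proof}

\section{Double covers with $I=7$}

\begin{lemma}\label{lemma:122}
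Let $X$ have degree $14$ in $\P(2,3,4,5,7)$. Then $X$ is K-stable.
\end{lemma}

\begin{proof}
We may assume that $f=w^2-g$. We work on $Y=\P(2,3,4,5)$, where $H^3=\frac1{120}$, and we have to show that $7S+\frac12v(g)<A$. Quasismoothness at $O_z$ and $O_t$ implies that $g$ contains $xz^3$ and $zt^2$. We may write
$$
g(0,y,z,t)=zt^2+\alpha y^3t+\beta y^2z^2.
$$
Then $(\alpha,\beta)\ne(0,0)$. Indeed, otherwise $g\equiv x\,g_{12}(y,z)$ modulo $(x,t)^2$ for a form $g_{12}$ of degree $12$, and $B$ is not quasismooth at the points $x=t=g_{12}=0$.

Put $\Gamma=B\cap H_x$. The exponent vectors of the three monomials above are linearly independent, so that $\Gamma$ is quasismooth where $yzt\ne0$. Looking at the coordinate lines, we see that it can fail to be quasismooth only at $O_y$ and $O_z$. At $O_y$ it is quasismooth if $\alpha\ne0$, and it has the singularity $z(\beta z+t^2)=0$ if $\alpha=0$. At $O_z$ it has a node if $\beta\ne0$, and it has the singularity $t(t+\alpha y^3)=0$ if $\beta=0$. Thus the log canonical threshold of $\Gamma$ is at least $\frac23$ at $O_z$, and at least $\frac34$ at all other points. We distinguish five cases.

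Suppose that $x\ne0$ and $y\ne0$ at $P$. Take a flag of the form $(y^2-\lambda x^3,\ z-\mu x^2)$. Here $q=\frac14$ and $e=\frac15$. With $\theta=\frac14$ we get $A\ge16S$. Since $v(g)\le A$, we obtain $7S+\frac12v(g)\le\frac{15}{16}A$.

Suppose that $x\ne0$ and $y=0$ at $P$. Take a flag $(y,\ z-\mu x^2)$. Here $q=\frac14$, $r\le2$ and $e\le\frac15$. With $\theta=\frac14$ we get $A\ge16S-\frac13v(y)$. The polynomial $g(1,0,z,t)$ is cubic in $z$ with constant leading coefficient, so that $\mult_P(B\cap H_y)\le3$. By Lemma~\ref{lemma:two-surfaces}, we have $v(g)+\frac13v(y)\le A$. Hence
$$
7S+\frac12v(g)\le\frac7{16}A+\frac12\Big(v(g)+\frac13v(y)\Big)\le\frac{15}{16}A.
$$

Suppose that $x=0$ and $y\ne0$ at $P$. If $z=0$ at $P$, take the flag $(x,z)$, for which $r\le3$. If $z\ne0$, take a flag $(x,\ z^3-\lambda y^4)$, for which $r=1$. In both cases $q\le\frac14$ and $e\le\frac15$. With $\theta=\frac14$ we get $A\ge16S-v(x)$, so that
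$$
7S+\frac12v(g)\le\frac7{16}A+\frac9{16}\Big(\frac79v(x)+\frac89v(g)\Big).
$$
This is less than $A$ by Lemma~\ref{lemma:two-surfaces}, because $\frac79+\frac89<1+\frac34$.

Suppose that $x=y=0$ at $P$ and $P\ne O_z$. For the flag $(x,y)$ we have $q=\frac13$ and $e\le\frac14$. Since $g(0,0,z,t)=zt^2$, we have $(B\cdot C)_P\le1$. With $\Delta=\frac12B$ and $\theta=\frac12$ we get $A-\frac12v(g)\ge8S>7S$.

Finally, suppose that $P=O_z$. For the flag $(x,y)$ we now have $q=\frac13$, $e=\frac15$ and $(B\cdot C)_P=2$. With $\Delta=\frac15B$ and $\theta=\frac13$ we get
$$
A-\frac15v(g)\ge12S-\frac12v(x).
$$
Therefore
$$
7S+\frac12v(g)\le\frac7{12}A+\frac5{12}\Big(\frac7{10}v(x)+\frac{23}{25}v(g)\Big).
$$
This is less than $A$ by Lemma~\ref{lemma:two-surfaces}, because $\frac7{10}+\frac{23}{25}=\frac{81}{50}<1+\frac23$.
\end{proof}

\part{Triple covers}

\section{Triple covers with $I=3$: points other than $O_w$}

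In this part $X$ belongs to one of the families No.~$108$, $109$, $110$. In each of them $I=3$, so that we have to compare $A$ with $3S$.

The polynomial $f$ is quadratic in $w$. By quasismoothness at $O_w$, we may choose the coordinates so that the coefficient of $w^2$ is a coordinate $\ell$. By quasismoothness at the other vertices, $f$ contains $t^3$, and it contains $z^4$, $z^5$, $y^7$ in the respective families. The coefficient of $w$ has degree less than $2a_3$, so that it is at most linear in $t$. After scaling the coordinates we have the following data, where $\alpha\in\C$ and the last column defines a curve $C_0\subset X$.

\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|c|c|c|c|c|}
\hline
No. & $X$ & $H^3$ & $\ell$ & $C_0$\\
\hline
$108$ & $X_{12}\subset\P(1,2,3,4,5)$ & $\frac1{10}$ & $y$ & $x=y=\alpha ztw+t^3+z^4=0$\\
$109$ & $X_{15}\subset\P(1,2,3,5,7)$ & $\frac1{14}$ & $x$ & $x=y=\alpha ztw+t^3+z^5=0$\\
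$110$ & $X_{21}\subset\P(1,3,5,7,8)$ & $\frac1{40}$ & $z$ & $x=z=\alpha y^2tw+t^3+y^7=0$\\
\hline
\end{tabular}
\end{center}

The singular points of $X$ other than $O_w$ are as follows: three points of index $2$ on the line $x=z=w=0$ in the family No.~$108$, the point $O_y$ in the family No.~$109$, and the point $O_z$ in the family No.~$110$. For every $\alpha$ the curve $C_0$ is integral and quasismooth away from $O_w$, and it contains no other singular point of $X$. Since $C_0$ is cut out on $H_\ell=\{\ell=0\}$ by one coordinate, the surface $H_\ell$ is integral as well.

\begin{lemma}\label{lemma:cubic-fibers}
If $\ell(P)\ne0$, then $A\ge\frac{100}{33}S$.
\end{lemma}

\begin{proof}
Let $(x_0,y_0,z_0,t_0,w_0)$ be coordinates of $P$. The ideal of the $\C^*$-orbit of $(x_0,y_0,z_0)$ in $\C[x,y,z]$ is generated by two forms $g_1$ and $g_2$. If $x_0\ne0$, they are $y-\lambda x^{a_1}$ and $z-\mu x^{a_2}$. If $x_0=0$, one of them is $x$ and the other is $y$, $z$ or $z^{a_1}-\lambda y^{a_2}$. Their differentials are linearly independent along the orbit. So at most one of them is proportional to $df$ at $P$, and we may order the forms so that $\{g_1=0\}\subset X$ is quasismooth at $P$.

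The plane curve $f(x_0,y_0,z_0,t,w)=0$ has the form
$$
\ell_0w^2+(b_1t+b_0)w+t^3+c_2t^2+c_1t+c_0=0
$$
with $\ell_0\ne0$. Hence it is integral, and it has at worst a node or an ordinary cusp. The only point of $X$ with $x=y=z=0$ is $O_w$. Away from this point, the cone over $C=\{g_1=g_2=0\}$ is swept out by the translates of this cubic under $\C^*$, and it is locally the product of the cubic and an orbit. Therefore $C$ is integral, and at $P$ it is quasismooth, has a node, or has the singularity $u^2=v^3$.

If $P$ is a smooth point of $X$, then $e\le a_1a_2H^3$, which equals $\frac35$, $\frac37$, $\frac38$ in the three families. If $P=O_z$ in the family No.~$110$, then $e=\frac{5\cdot3}{40}=\frac38$. If $P$ has index $2$ in the family No.~$108$, then $e=\frac{2\cdot3}{10}=\frac35$. In the last case $C$ is quasismooth at $P$. Indeed, the derivatives of $f$ with respect to $x,z,w$ vanish at $P$ for reasons of parity, and then Euler's formula and quasismoothness of $X$ give $\partial f/\partial t\ne0$.

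Thus $q\le1$ and $e\le\frac35$ in all cases, and Proposition~\ref{proposition:flag} applies with
$$
\theta=\frac{6+\frac35}{5}=\frac{33}{25}.\qedhere
$$
\end{proof}

\begin{lemma}\label{lemma:rank-two}
Suppose that $H_\ell$ is not quasismooth at a point $P\ne O_w$. Then the quadratic part of its equation at $P$ has rank at least two.
\end{lemma}

\begin{proof}
The cone over $H_\ell$ is given by $w\phi+\psi=0$, where $\phi$ and $\psi$ are polynomials in the three coordinates other than $\ell$ and $w$. Write $P=(P',w_0)$, where $P'\in\C^3\setminus\{0\}$. At $P'$ we have $\phi=\psi=0$ and $w_0\,d\phi+d\psi=0$. Suppose that $d\phi(P')=0$. Then $d\psi(P')=0$ as well. Along the line $\{\ell=0\}\times\{P'\}\times\C$, the polynomial $f$ vanishes together with all its derivatives except $\partial f/\partial\ell$. The latter is a monic quadratic polynomial in $w$, so that it has a zero on this line. This contradicts quasismoothness of $X$.

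Hence $d\phi(P')\ne0$. The quadratic part of $w\phi+\psi$ is the sum of $(w-w_0)\,d\phi$ and a form that does not involve $w$, so that its rank is at least two. The tangent direction of the orbit lies in its kernel, and therefore the rank is the same in the chart.
\end{proof}

\begin{lemma}\label{lemma:special-surface}
If $\ell(P)=0$ and $P\ne O_w$, then $A\ge\frac{16}{5}S$.
\end{lemma}

\begin{proof}
If $P\in C_0$, apply Proposition~\ref{proposition:flag}(a) to the curve $C_0$ with $\theta=1$. So we assume that $P\notin C_0$.

Below we find a linear system of forms vanishing at $P$ with the following properties: it has no fixed curves on $H_\ell$; it maps $H_\ell$ onto a surface; its members generate the maximal ideal of $P$ in the chart of the weighted projective threefold $\{\ell=0\}$; and $e=1$ for the flag formed by $\ell$ and a member $g$. Let $g$ be general. Then $C=\{\ell=g=0\}$ is integral by Bertini's theorem. If $H_\ell$ is quasismooth at $P$, then so is $C$, and Proposition~\ref{proposition:flag}(a) applies with $\theta=1$. If it is not, we will have $r=1$. In this case $df$ is proportional to $d\ell$ at $P$, so that the surface $\{g=0\}\subset X$ is quasismooth at $P$. The curve $C$ has a node by Lemma~\ref{lemma:rank-two}. Then Proposition~\ref{proposition:flag}(b) applies to the flag $(g,\ell)$ with $\theta=\frac54$.

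In the families No.~$108$ and No.~$110$ we have $x\ne0$ at $P$, so that $r=1$. The open set $\{\ell=0,\ x\ne0\}$ of the ambient space is $\C^3$. Take the planes through $P$ in $\C^3$, and homogenize their equations to degree $a_4$ by means of $x$. The restriction of a general such form to $x=0$ is a nonzero multiple of $w$, so that $C_0$ is not a fixed curve. The surface $H_\ell\cap\C^3$ has degree at least $3$, and its multiplicity at $P$ is at most $2$. Hence it is not a cone with vertex $P$, and its projection from $P$ is dominant. We have $e=\frac{2\cdot5}{10}=1$ and $e=\frac{5\cdot8}{40}=1$, respectively.

In the family No.~$109$ we have $x=0$ and $y\ne0$ at $P$. The open set $\{x=0,\ y\ne0\}$ of the ambient space is $\C^3/\pm1$, where $\C^3$ has coordinates $z,t,w$.

Suppose that $P\ne O_y$, so that $r=1$. Take all forms of degree $14$ in $y,z,t,w$ that vanish at $P$. Then $e=1$. After we put $y=1$, the forms of degree $14$ include $1$ and all quadratic monomials in $z,t,w$. Thus they embed $\C^3/\pm1$, and those vanishing at $P$ generate its maximal ideal. For suitable constants $\lambda_i$ our system contains
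$$
y^4(z^2-\lambda_1y^3),\quad y(z^2-\lambda_1y^3)^2,\quad y^2(t^2-\lambda_2y^5),\quad w^2-\lambda_3y^7.
$$
The ratios of these forms determine $z^2/y^3$, $t^2/y^5$ and $w^2/y^7$, so that the image of $H_x$ is a surface. The last form does not vanish identically on $C_0$, so that there are no fixed curves.

Suppose that $P=O_y$. The equation $f(0,1,z,t,w)$ of $H_x$ in the chart is an odd polynomial, so that it has no quadratic part. By Lemma~\ref{lemma:rank-two}, the surface $H_x$ is quasismooth at $P$. Take the system spanned by $w$, $yt$, $y^2z$. It has no fixed curves, and $e=\frac{2\cdot7}{14}=1$. The surface $f(0,1,z,t,w)=0$ is smooth at the origin and has degree at least $3$. Hence it is not a cone, and its projection from the origin is dominant.
\end{proof}

Both $\frac{100}{33}$ and $\frac{16}{5}$ exceed $3$. So we have proved the following.

\begin{corollary}\label{corollary:Ow}
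If $A>3S$ for every $E$ with center $O_w$, then $X$ is K-stable.
\end{corollary}

\section{Triple covers with $I=3$: the point $O_w$}

In this section $P=O_w$.

\begin{lemma}\label{lemma:108}
Let $X$ have degree $12$ in $\P(1,2,3,4,5)$. Then $X$ is K-stable.
\end{lemma}

\begin{proof}
The functions $x,z,t$ are coordinates in the chart at $O_w$. For the flag $(x,y)$ we have $C=C_0$, $r=5$, $q=\frac12$ and $e=1$. If $\alpha\ne0$, then $C_0$ has a node at $O_w$, and $q+\frac e4=\frac34$. If $\alpha=0$, then $C_0$ has the singularity $u^3=v^4$, and $\frac{12q+e}{7}=1$. In both cases Proposition~\ref{proposition:flag} applies with $\theta=1$, and $A\ge4S$. Now use Corollary~\ref{corollary:Ow}.
\end{proof}

\begin{lemma}\label{lemma:110}
Let $X$ have degree $21$ in $\P(1,3,5,7,8)$. Then $X$ is K-stable.
\end{lemma}

\begin{proof}
The curve of the flag $(x,y)$ is given by $zw^2+t^3=0$. It is integral and quasismooth at $O_w$. We have $q=\frac13$ and $e=\frac{8\cdot3}{40}=\frac35$. Proposition~\ref{proposition:flag}(a) with $\theta=1$ gives $A\ge4S$, and Corollary~\ref{corollary:Ow} applies.
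\end{proof}

For the rest of this section $X$ has degree $15$ in $\P(1,2,3,5,7)$. Its equation is
\begin{equation}\label{equation:109}
xw^2+w\big(\alpha zt+\beta yz^2+\gamma y^4\big)+\psi(y,z,t)+x\chi(x,y,z,t,w)=0,
\end{equation}
where $\chi$ lies in the ideal $(x,y,z,t)$, and $\psi$ is a linear combination of
\begin{equation}\label{equation:monomials}
t^3,\quad z^5,\quad yzt^2,\quad y^2z^2t,\quad y^5t,\quad y^3z^3,\quad y^6z
\end{equation}
in which $t^3$ and $z^5$ have coefficient $1$. The functions $y,z,t$ are coordinates in the chart $w=1$ at $O_w$.

\begin{lemma}\label{lemma:109-a}
If $\alpha\ne0$, then $X$ is K-stable.
\end{lemma}

\begin{proof}
For the flag $(y,x)$ the curve $C=C_0$ has a node at $O_w$, and we have $r=7$ and $q=e=1$. Proposition~\ref{proposition:flag}(b) with $\theta=\frac54$ gives $A\ge\frac{16}{5}S$, and Corollary~\ref{corollary:Ow} applies.
\end{proof}

\begin{lemma}\label{lemma:109-b}
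If $\alpha=0$ and $\beta\gamma\ne0$, then $X$ is K-stable.
\end{lemma}

\begin{proof}
By Corollary~\ref{corollary:Ow}, it is enough to show that $A\ge\frac{46}{15}S$ for every $E$ with center $O_w$. Assign to $x,y,z,t,w$ the auxiliary weights $24,6,9,8,0$. The part of $f$ of lowest weight is
$$
f_0=xw^2+w(\beta yz^2+\gamma y^4)+t^3.
$$
These weights define a filtration of $R$ whose associated graded ring is the domain $R'=\C[x,y,z,t,w]/(f_0)$. Put
$$
\phi=\beta yz^2+\gamma y^4+t^3,\qquad\Gamma=\{\phi=0\}\subset\C^3.
$$
The surface $\Gamma$ is smooth away from the origin. If $s\in R_m$ has initial form $s'\in R'_m$, then the part of lowest weight of the Taylor series of $s$ in the chart is the nonzero polynomial $s'(-\phi,y,z,t,1)$.

Filter $R_m$ first by the weight, and then by the largest power of $x$ that divides the initial form. Let $D$ be the divisor given by a basis that is compatible with this filtration and with $\ord_E$. The initial forms of the basis elements form a basis of $R'_m$. They can be written as $x^is''$, where for fixed $i$ the elements $s''$ give a basis of the part of degree $m-i$ of the domain
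$$
R''=R'/(x)=\C[y,z,t,w]\big/\big(w(\beta yz^2+\gamma y^4)+t^3\big).
$$
Let $D_0$ be the divisor on $\C^3$ obtained from $D$ by replacing each basis element with its part of lowest weight. Then
$$
D_0=c\,\Gamma+G,
$$
where $G$ is effective, is homogeneous for the weights $(6,9,8)$, and does not contain $\Gamma$. We write $\deg$ for the degree with respect to these weights. \emph{The equalities and inequalities between numerical invariants of $D_0$ below hold up to terms that tend to zero as $m\to\infty$.}

By \eqref{equation:average}, we have $c=\frac14$. The monomials in which $t$ has exponent at most $2$ form another homogeneous basis of $R'_m$, and all homogeneous bases have the same total weight. Using \eqref{equation:average} again, we get
$$
\deg D_0=\frac14\Big(\frac{24}{1}+\frac62+\frac93\Big)=\frac{15}{2},\qquad \deg G=\frac{15}2-6=\frac32.
$$

Let $L\subset\Gamma$ be the line $y=t=0$. On $\Gamma$, the functions $t$ and $y$ vanish along $L$ to orders $1$ and $3$, respectively. The monomials in $y,z,t,w$ in which $t$ has exponent at most $2$ form a basis of $R''$. This basis is compatible with the order of vanishing along $L$, because monomials of equal order have the same exponents of $t$ and of $y$. So in each degree no other basis has a larger sum of orders. Summing over $i$, we obtain
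\begin{equation}\label{equation:order-L}
\ord_L(G|_\Gamma)\le\frac{1}{mh_m}\Big(3\sum_{j\ge1}h_{m-2j}+2h_m\Big)=\frac38.
\end{equation}

Fix a positive rational $\lambda<\frac{46}{15}$. We claim that $\lambda D_0$ is log canonical at every point $Q\in\C^3\setminus\{0\}$ when $m\gg0$.

All three weights are at least $6$, so that the usual degree of $G$ is at most $\frac16\deg G=\frac14$. Hence $\mult_Q(\lambda G)<1$, which proves the claim for $Q\notin\Gamma$.

Away from the origin we have $G|_\Gamma=\sum m_iL_i$, where the $L_i$ are orbits of $\C^*$ acting with weights $(6,9,8)$. They are smooth and disjoint. If $r_i$ is the order of the stabilizer of a point of $L_i$, then B\'ezout's theorem gives
$$
\sum\frac{m_i}{r_i}=\frac{24\deg G}{6\cdot9\cdot8}=\frac1{12}.
$$
The only coordinate axis in $\Gamma$ is $L$. Every other orbit has $r_i\le3$, and hence $m_i\le\frac14$. Thus $\Gamma+\lambda G$ is log canonical along $\Gamma\setminus L$. Since $\lambda c<1$, the claim holds there.

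Let $Q\in L$. Write $G=\epsilon H_y+G'$, where $G'$ does not contain the plane $H_y$. Since $H_y|_\Gamma=3L$, the inequality \eqref{equation:order-L} gives $\epsilon\le\frac18$. The restriction $G'|_{H_y}$ is homogeneous of degree $\frac32-6\epsilon$, and $L$ is given in $H_y$ by the coordinate $t$ of weight $8$. Therefore
$$
\mult_Q(G)\le\epsilon+\frac18\Big(\frac32-6\epsilon\Big)\le\frac7{32}.
$$
So $\frac{32}{7}G$ is log canonical at $Q$. By \eqref{equation:order-L}, so is $\Gamma+\frac83G$. The convex combination of these two divisors with coefficients $1-\frac\lambda4$ and $\frac\lambda4$ is
$$
\frac\lambda4\,\Gamma+\Big(\frac{32}{7}-\frac{10}{21}\lambda\Big)G.
$$
Here the coefficient of $G$ is strictly greater than $\lambda$, because $\lambda<\frac{46}{15}<\frac{96}{31}$. The strict inequality absorbs the terms that tend to zero. This proves the claim.

Now blow up the origin of the chart with weights $(6,9,8)$, and let $F$ be the exceptional divisor. Since
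$$
\lambda\deg D_0=\frac{15}{2}\lambda<23=6+9+8,
$$
the coefficient of $F$ in the log pull back of $\lambda D$ is less than $1$. In each of the three orbifold charts of the blow up, the restriction of the proper transform of $D$ to $F$ is the section of $D_0$ by one of the planes $y=1$, $z=1$, $t=1$. These planes are slices to the action of $\C^*$. By the claim and Inversion of Adjunction, the divisor $\lambda D$ is log canonical at $O_w$. Hence $A\ge\lambda S_m(E)$ for $m\gg0$, and so $A\ge\frac{46}{15}S$.
\end{proof}

In the next lemma and in Lemma~\ref{lemma:105-111} we use monomial valuations $v$ of the chart at $O_w$ with positive integer weights. The restriction of such a valuation to $X$ is a multiple of $\ord_E$ for some $E$, and we rescale $A$ and $S$ accordingly. Then $A$ is the sum of the three weights, because the chart is unramified in codimension one.

\begin{lemma}\label{lemma:109-c}
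If $\alpha=0$ and $\beta\gamma=0$, then $X$ is K-unstable.
\end{lemma}

\begin{proof}
By \eqref{equation:109}, in the chart at $O_w$ the function $x$ equals $\beta yz^2+\gamma y^4+\psi$ up to a unit. The forms $x,y,z,w$ have no common zero on $X$. Thus Lemma~\ref{lemma:parameters} gives
$$
4S\ge v(x)+\frac{v(y)}{2}+\frac{v(z)}{3}.
$$

If $\beta=0$, let $v$ have weights $(15,12,20)$ on $(y,z,t)$. The monomial $y^4$ and all monomials \eqref{equation:monomials} have weight at least $60$. Hence $v(x)\ge60$, and
$$
3S\ge\frac34\Big(60+\frac{15}2+4\Big)=\frac{429}{8}>47=A.
$$

If $\gamma=0$, let $v$ have weights $(4,13,10)$. The monomial $yz^2$ and all monomials \eqref{equation:monomials} have weight at least $30$. Hence $v(x)\ge30$, and
$$
3S\ge\frac34\Big(30+2+\frac{13}{3}\Big)=\frac{109}{4}>27=A.\qedhere
$$
\end{proof}

\part{Unstable families}

\section{Unstable families with $I\le4a_0$}

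\begin{lemma}\label{lemma:105-111}
Let $X$ have degree $3$ in $\P(1,1,1,1,2)$ or degree $4$ in $\P(1,1,1,2,3)$. Then $X$ is K-unstable.
\end{lemma}

\begin{proof}
By quasismoothness at $O_w$, we may assume that $f=xw+g(y,z,t)$. Then $y,z,t$ are coordinates in the chart at $O_w$, and $x=-g$ there.

In the first case let $v$ have weights $(1,1,1)$, so that $v(x)=3$. Apply Lemma~\ref{lemma:parameters} to $x$, $w$ and two general linear forms in $y,z,t$. We get $4S\ge5$, and hence $IS\ge\frac{15}{4}>3=A$.

In the second case let $v$ have weights $(1,1,2)$, so that $v(x)=4$. By quasismoothness, $g$ contains $t^2$. Thus Lemma~\ref{lemma:parameters} applies to $x,y,z,w$, and it gives $IS=4S\ge6>4=A$.
\end{proof}

\section{Unstable families with $I>4a_0$}

The last lemma is the algebraic form of the obstruction from Example~\ref{example:Lichnerowicz}. It applies to the families No.~$113,\ldots,130$ other than No.~$122$, and it completes the proof of Theorem~\ref{theorem:main}.

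\begin{lemma}\label{lemma:large-index}
If $I>4a_0$, then $X$ is K-unstable.
\end{lemma}

\begin{proof}
Let $E$ be a component of $H_x$. Then $A=1$. Extend $x$ to a system of four forms with no common zero on $X$. By Lemma~\ref{lemma:parameters}, we have $IS\ge\frac{I}{4a_0}>1$.
\end{proof}

\part{The Table}\label{part:table}

The table lists the $35$ families with $I\ge2$. The fourth column describes all quasismooth members of a family. The word ``polystable'' means K-polystable but not K-stable, and ``semistable'' means K-semistable but not K-polystable. The last column points to the proof.

\begin{longtable}{|c|l|c|l|l|}
\hline
No. & Hypersurface & $I$ & K-stability & Proof\\
\hline
\endhead
96 & $X_3\subset\P^4$ & 2 & stable & \cite{LiuXu19}\\
97 & $X_4\subset\P(1,1,1,1,2)$ & 2 & stable & \ref{lemma:I-2}\\
98 & $X_6\subset\P(1,1,1,2,3)$ & 2 & stable & \ref{lemma:I-2}\\
99 & $X_{10}\subset\P(1,1,2,3,5)$ & 2 & stable & \ref{lemma:I-2}\\
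100 & $X_{18}\subset\P(1,2,3,5,9)$ & 2 & stable & \ref{lemma:I-2}\\
101 & $X_{22}\subset\P(1,2,3,7,11)$ & 2 & stable & \ref{lemma:I-2}\\
102 & $X_{26}\subset\P(1,2,5,7,13)$ & 2 & stable & \ref{lemma:I-2}\\
103 & $X_{38}\subset\P(2,3,5,11,19)$ & 2 & stable & \ref{lemma:I-2}\\
\hline
104 & $X_2\subset\P^4$ & 3 & polystable & homogeneous\\
105 & $X_3\subset\P(1,1,1,1,2)$ & 3 & unstable & \ref{lemma:105-111}\\
106 & $X_4\subset\P(1,1,1,2,2)$ & 3 & polystable & \ref{lemma:106}\\
107 & $X_6\subset\P(1,1,2,2,3)$ & 3 & stable & \ref{lemma:107}\\
108 & $X_{12}\subset\P(1,2,3,4,5)$ & 3 & stable & \ref{lemma:108}\\
109 & $X_{15}\subset\P(1,2,3,5,7)$ & 3 & stable$^{\mathrm a}$, unstable$^{\mathrm b}$ & \ref{lemma:109-a}, \ref{lemma:109-b}, \ref{lemma:109-c}\\
110 & $X_{21}\subset\P(1,3,5,7,8)$ & 3 & stable & \ref{lemma:110}\\
\hline
111 & $X_4\subset\P(1,1,1,2,3)$ & 4 & unstable & \ref{lemma:105-111}\\
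112 & $X_6\subset\P(1,1,2,3,3)$ & 4 & semistable & \ref{lemma:112}\\
\hline
113 & $X_4\subset\P(1,1,2,2,3)$ & 5 & unstable & \ref{lemma:large-index}\\
114 & $X_6\subset\P(1,1,2,3,4)$ & 5 & unstable & \ref{lemma:large-index}\\
115 & $X_6\subset\P(1,2,2,3,3)$ & 5 & unstable & \ref{lemma:large-index}\\
116 & $X_{10}\subset\P(1,2,3,4,5)$ & 5 & unstable & \ref{lemma:large-index}\\
117 & $X_{12}\subset\P(1,2,3,4,7)$ & 5 & unstable & \ref{lemma:large-index}\\
\hline
118 & $X_6\subset\P(1,1,2,3,5)$ & 6 & unstable & \ref{lemma:large-index}\\
\hline
119 & $X_6\subset\P(1,2,2,3,5)$ & 7 & unstable & \ref{lemma:large-index}\\
120 & $X_6\subset\P(1,2,3,3,4)$ & 7 & unstable & \ref{lemma:large-index}\\
121 & $X_8\subset\P(1,2,3,4,5)$ & 7 & unstable & \ref{lemma:large-index}\\
122 & $X_{14}\subset\P(2,3,4,5,7)$ & 7 & stable & \ref{lemma:122}\\
\hline
123 & $X_6\subset\P(1,2,3,3,5)$ & 8 & unstable & \ref{lemma:large-index}\\
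124 & $X_{10}\subset\P(1,2,3,5,7)$ & 8 & unstable & \ref{lemma:large-index}\\
125 & $X_{12}\subset\P(1,3,4,5,7)$ & 8 & unstable & \ref{lemma:large-index}\\
\hline
126 & $X_6\subset\P(1,2,3,4,5)$ & 9 & unstable & \ref{lemma:large-index}\\
127 & $X_{12}\subset\P(2,3,4,5,7)$ & 9 & unstable & \ref{lemma:large-index}\\
\hline
128 & $X_{12}\subset\P(1,4,5,6,7)$ & 11 & unstable & \ref{lemma:large-index}\\
129 & $X_{10}\subset\P(2,3,4,5,7)$ & 11 & unstable & \ref{lemma:large-index}\\
\hline
130 & $X_{12}\subset\P(3,4,5,6,7)$ & 13 & unstable & \ref{lemma:large-index}\\
\hline
\end{longtable}

\noindent a: the equation contains $ztw$, or it contains both $yz^2w$ and $y^4w$; \quad b: all other members.

\end{document}
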